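\documentclass[a4paper,12pt]{article}
\usepackage[totalwidth=500pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}

\title{Positive theory under finite extensions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group has trivial positive theory if the only negation-free first-order sentences it satisfies are those true in all groups. We show that this property is not preserved by finite extensions: it fails for the wreath product $F_2\wr C_2$. This group is finitely presented, large and SQ-universal. All its non-silly words have infinite width, and its second bounded cohomology is infinite-dimensional. This answers a question of Casals-Ruiz, Garreta and de la Nuez Gonz\'alez, and settles the finitely generated case of another, left open by Fournier-Facio. We go on to give dichotomies for virtual direct products of relatively hyperbolic groups, for finitely presented virtually residually free groups, and for permutational wreath products. We also show that trivial positive theory is not a profinite invariant of finitely presented residually finite groups.
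\end{abstract}

\section{Introduction}

The \emph{positive theory} of a group $G$ is the set of first-order sentences without negation that are true in $G$. Such sentences can express a law, the surjectivity of a word map, or a bound on the width of a verbal subgroup. By the work of Merzlyakov \cite{Merzlyakov} and Makanin \cite{Makanin}, a positive sentence true in the free group $F$ of rank two is true in every group. A group that satisfies no further positive sentences is said to have \emph{trivial} positive theory. This is now known to hold for many groups acting on trees \cite{CGN}, for all acylindrically hyperbolic groups \cite{AF}, for uncountably many finitely generated simple groups \cite{CGKN} and for certain Tarski monsters \cite{CFH}.

It is natural to compare this property with other ways in which a group can resemble a free group. Casals-Ruiz, Garreta and de la Nuez Gonz\'alez raise three questions of this kind in the introduction to \cite{CGN}. The first is whether every SQ-universal group has trivial positive theory; for large groups they take this for granted.\footnote{We refer to the arXiv version of \cite{CGN}. Theorem~\ref{thm:main} shows that the remark made there about large groups is incorrect.} The second is whether trivial positive theory is equivalent to having infinite-dimensional second bounded cohomology. One implication is addressed in \cite{CFH}. For the other \cite[Question 9.5]{CGN}, Fournier-Facio \cite{FFQ} gave two infinitely generated counterexamples and left open whether there is a finitely generated one. The third is whether trivial positive theory forces exponential growth.

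Largeness and SQ-universality are insensitive to finite index, so one should first ask whether the same is true of trivial positive theory. The extension theorem of \cite{CGN} shows that it passes to normal subgroups of finite index. In this paper we show that it does not pass to extensions of index two, and we determine, for several classes of groups, exactly when it is lost. The basic example is $F\wr C_2$, in which an involution exchanges the factors of $F\times F$. It answers the first question in the negative, and it is a finitely presented counterexample for the second. It also shows that infinite width of all verbal subgroups, which is a consequence of trivial positive theory, does not characterise it. For the second question we give a further finitely generated counterexample, in which no subgroup of finite index has trivial positive theory (Proposition~\ref{prop:hereditary}). We do not settle the third question, though we show that no branch group is a counterexample (Corollary~\ref{cor:branch}).

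Our non-triviality results come from splitting elements into commuting pieces, each of which lies in a subgroup that commutes with one of its own conjugates. Commuting conjugates are a familiar way to bound commutator length and to make quasimorphisms vanish \cite{BIP}, and their connection with positive sentences is noted in \cite{FFQ}. What we observe is that a single commuting conjugate for each piece already yields a non-trivial sentence, while leaving the quasimorphisms intact. A substitution argument then shows that a normal subgroup of this kind can be factored out without changing whether the positive theory is trivial. Our triviality results come from surjective homomorphisms and, in one case, from playing many evaluation games at once in the coordinates of a direct power.

Section~\ref{sec:prelim} fixes terminology and states the published results we rely on. Section~\ref{sec:nontrivial} treats the non-trivial cases, beginning with $F\wr C_2$, and Section~\ref{sec:trivial} treats the trivial cases. Verbal width and quasimorphisms are the subject of Section~\ref{sec:width}. The main theorems are as follows.

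\begin{theorem}[Finite Extensions]
\label{thm:main}
The finitely presented group $W:=F\wr C_2$ has non-trivial positive theory. Nevertheless,
\begin{itemize}
\item[(i)] $W$ has a subgroup of index two with trivial positive theory;
\item[(ii)] $W$ is large and SQ-universal;
\item[(iii)] every word that is not silly has infinite width in $W$; and
\item[(iv)] the space of homogeneous quasimorphisms of $W$ and the space $H^2_b(W;\mathbb{R})$ are infinite-dimensional.
\end{itemize}
In particular, trivial positive theory is invariant under neither commensurability nor quasi-isometry.
\end{theorem}
\begin{proof}
Non-triviality is Proposition~\ref{prop:sentence}. The subgroup $F\times F$ maps onto $F$, which gives (i) and largeness. Every countable group embeds in a two-generator group $A$, and hence in the quotient $A\wr C_2$ of $W$. Parts (iii) and (iv) are Propositions~\ref{prop:width} and \ref{prop:qm}.
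\end{proof}

\begin{theorem}[Product Dichotomy]
\label{thm:product}
Suppose that either
\begin{itemize}
\item[(a)] $G$ has a subgroup $A_1\times\cdots\times A_n\times S$ of finite index, where each $A_i$ is relatively hyperbolic and $S$ is virtually solvable; or
\item[(b)] $G$ is finitely presented and virtually residually free.
\end{itemize}
Then $G$ has trivial positive theory iff it has a relatively hyperbolic quotient.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:factors} attaches to $G$ subgroups $P_1,\ldots,P_n$, one for each non-solvable factor. If none of them is normal in $G$, then the positive theory is non-trivial, by Proposition~\ref{prop:subdirect}. If one of them is normal, then $G$ has a relatively hyperbolic quotient, and any such quotient makes the positive theory trivial, by Proposition~\ref{prop:fixed}.
\end{proof}

Call an action of a group $B$ on a set $X$ \emph{mobile} if there is an $n\geq 1$ such that, for every finite $S\subseteq X$, some $n$ elements of $B$ have no common fixed point in $S$. For finitely generated $B$, this just says that $B$ fixes no point of $X$.

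\begin{theorem}[Wreath Dichotomy]
\label{thm:wreath}
The restricted permutational wreath product $A\wr_X B$ has trivial positive theory iff either 1.) $B$ has trivial positive theory, or 2.) $A$ has trivial positive theory and the action of $B$ on $X$ is not mobile.
\end{theorem}
\begin{proof}
Condition 1 is sufficient because $B$ is a quotient, and Condition 2 is sufficient by Proposition~\ref{prop:game}. When both fail, Proposition~\ref{prop:wreath} applies.
\end{proof}

\begin{theorem}[Profinite Completions]
\label{thm:profinite}
There are finitely presented residually finite groups $G_1\leq G_2$, whose inclusion induces an isomorphism of profinite completions, such that $G_1$ has trivial positive theory and $G_2$ does not.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:pair} gives such a $G_1$ inside a group $G_2=\Gamma\wr C_2$, to which Proposition~\ref{prop:sentence} applies.
\end{proof}

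\section{Preliminaries and definitions}
\label{sec:prelim}

We write $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}y^{-1}xy$. The group $F$ is free on $a,b$, and $C_n$ is cyclic of order $n$. Recall that the centraliser $C(u)$ of an element $u\neq 1$ of $F$ is cyclic and malnormal, and that two non-commuting elements of $F$ freely generate a free subgroup. We use the following consequence:
\begin{equation}
\label{eq:free}
\text{if } u,v\in F\setminus\{1\}, \text{ then at least one of } v,\ v^a,\ v^b \text{ does not commute with } u.
\end{equation}
Indeed, malnormality would otherwise place both $a$ and $b$ in $C(u)$.

A \emph{positive formula} is built from equations $w=1$, where $w$ is a group word in the variables, by means of $\wedge$, $\vee$, $\forall$ and $\exists$. No constants from the group are allowed. A positive sentence is \emph{non-trivial} if it is false in $F$. Thus a group has trivial positive theory iff it satisfies no non-trivial positive sentence. Positive sentences are preserved by surjective homomorphisms, so a group has trivial positive theory whenever one of its quotients does. A group satisfying a non-trivial law, in particular a virtually solvable group, has non-trivial positive theory.

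If $B$ acts on $X$, then $A^{(X)}$ is the group of finitely supported functions $X\to A$, and $A\wr_X B:=A^{(X)}\rtimes B$. We drop the $X$ for the regular action. Elements of $A\wr C_2$ are written $(g_1,g_2)\sigma^e$, where $\sigma$ exchanges the coordinates.

A group is \emph{large} if a subgroup of finite index maps onto $F$, and \emph{SQ-universal} if every countable group embeds in one of its quotients. For a word $w$, the subgroup generated by the values of $w$ in $G$ is denoted $w(G)$. The \emph{width} of $w$ in $G$ is the least $m$, possibly infinite, such that each element of $w(G)$ is a product of at most $m$ values and inverses of values. Following \cite{Segal}, $w$ is \emph{silly} if it is freely trivial or its exponent sums have greatest common divisor $1$. Silly words have width at most one in every group.

A \emph{quasimorphism} is a function $f:G\to\mathbb{R}$ for which $|f(xy)-f(x)-f(y)|$ is bounded. Its \emph{homogenisation} $\bar f(x):=\lim_m f(x^m)/m$ is a quasimorphism that is \emph{homogeneous}, i.e.\ additive on cyclic subgroups. Homogeneous quasimorphisms, modulo homomorphisms, embed in $H^2_b(G;\mathbb{R})$ (see \cite{Calegari}).

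For us, a \emph{relatively hyperbolic} group is finitely generated, not virtually cyclic, and hyperbolic relative to a finite (possibly empty) family of proper subgroups. We use the following results.
\begin{itemize}
\item[(R1)] Relatively hyperbolic groups are acylindrically hyperbolic \cite{DGO,Osin}, and acylindrically hyperbolic groups have trivial positive theory \cite{AF}.
\item[(R2)] A finitely generated group quasi-isometric to a relatively hyperbolic group is relatively hyperbolic \cite{Drutu}.
\item[(R3)] An acylindrically hyperbolic group $A$ has a largest finite normal subgroup $K(A)$ \cite{DGO}. It is neither virtually solvable nor a direct product of two infinite groups, and its infinite normal subgroups are acylindrically hyperbolic \cite{Osin}.
\item[(R4)] A group with non-trivial positive theory satisfies a non-trivial positive $\forall\exists$-sentence. If $N$ is normal in $G$, and both $N$ and $G/N$ have non-trivial positive theory, then so has $G$ \cite[Theorems F and G]{CGN}.
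\end{itemize}
None of (R1)--(R4) is needed for Theorem~\ref{thm:main}.

\section{Non-trivial cases}
\label{sec:nontrivial}

We start with the smallest example, since the sentence used there is the model for all the later ones.

\subsection{Wreath products with $C_2$}

Let $\Phi$ be the sentence
\[
\forall x_1,x_2\ \exists y_1,y_2,z_1,z_2,t \bigwedge_{i,j\in\{1,2\}} \Big( x_i^2=y_iz_i \ \wedge\ [y_i,z_j]=1\ \wedge\ [y_i,y_j^t]=1\ \wedge\ [z_i,z_j^t]=1\Big).
\]

\begin{proposition}
\label{prop:sentence}
The sentence $\Phi$ is false in $F$, and true in $A\wr C_2$ for every group $A$.
\end{proposition}
\begin{proof}
In $A\wr C_2$, each $x_i^2$ is an element $(g_i,h_i)$ of $A\times A$. Take $y_i:=(g_i,1)$, $z_i:=(1,h_i)$ and $t:=\sigma$.

Now suppose there were witnesses in $F$ for $x_1=a$ and $x_2=b$. If $y_1\neq 1$, then $y_1^t$ and $y_2^t$ lie in the cyclic group $C(y_1)$, so $y_1$ and $y_2$ commute. They also commute if $y_1=1$. Likewise $z_1$ and $z_2$ commute. Hence $y_1,y_2,z_1,z_2$ generate an abelian group. This group contains $a^2$ and $b^2$, a contradiction.
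\end{proof}

\subsection{Negligible subgroups}

Call a normal subgroup $N$ of $G$ \emph{negligible} if there is a positive formula $\theta(u)$ that is satisfied in $G$ by every element of $N$, and in $F$ by no element other than $1$. The quantifiers of $\theta$ range over all of $G$. This is what will allow $F\times F$ to be negligible in $F\wr C_2$, although its own positive theory is trivial.

\begin{lemma}
\label{lem:quotient}
If $N$ is negligible in $G$, then $G$ has trivial positive theory iff $G/N$ has.
\end{lemma}
\begin{proof}
The backward direction holds for any quotient. For the forward direction, suppose that a positive sentence $\phi$ is true in $G/N$ and false in $F$. For a positive formula $\chi$, let $\chi^\theta$ result from replacing each equation $w=1$ by $\theta(w)$, renaming bound variables as necessary. By induction on $\chi$, if $G/N\models\chi(g_1N,\ldots,g_kN)$ then $G\models\chi^\theta(g_1,\ldots,g_k)$. The atomic case holds by the choice of $\theta$, and the other cases because $\chi$ is positive and $G\to G/N$ is surjective. So $\phi^\theta$ is true in $G$. In $F$, the formula $\theta(w)$ implies $w=1$, and therefore $\phi^\theta$ implies $\phi$. Hence $\phi^\theta$ is false in $F$.
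\end{proof}

\begin{lemma}
\label{lem:law}
A normal subgroup that satisfies a non-trivial law is negligible.
\end{lemma}
\begin{proof}
Since every free group of finite rank embeds in $F$, we may take the law to be a word $w$ in two variables. Let $\theta(u):=\forall z\ w(u,u^z)=1$. This holds on the normal subgroup. For $u\neq 1$ in $F$, there is by (\ref{eq:free}) a $z$ such that $u$ and $u^z$ do not commute. They then generate a free group of rank two, so $w(u,u^z)\neq 1$.
\end{proof}

Say that a subgroup of $G$ is \emph{displaced} if it commutes elementwise with one of its conjugates in $G$.

\begin{lemma}
\label{lem:displaced}
Let $N$ be normal in $G$. Suppose there is a $k$ such that any two elements of $N$ lie in a product $N_1\cdots N_k$ of pairwise commuting displaced subgroups of $G$. Then $N$ is negligible.
\end{lemma}
\begin{proof}
Let $\psi(u_1,u_2)$ assert the existence of elements $y_{il}$ and $t_l$, for $i\in\{1,2\}$ and $1\leq l\leq k$, such that
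\[
u_i=y_{i1}\cdots y_{ik},\qquad [y_{il},y_{jm}]=1 \quad (l\neq m),\qquad [y_{il},y_{jl}^{t_l}]=1
\]
for all $i,j,l,m$. By hypothesis, $\psi$ holds in $G$ for any two elements of $N$. In $F$, the last family of equations forces $y_{1l}$ and $y_{2l}$ to commute, just as in Proposition~\ref{prop:sentence}. So all the $y_{il}$ commute, and $\psi(u_1,u_2)$ implies $[u_1,u_2]=1$.

Put $\theta(u):=\forall z\ \psi(u,u^z)$. This holds on $N$, by normality. In $F$ it fails for every $u\neq 1$, by (\ref{eq:free}).
\end{proof}

Torsion is therefore inessential in Theorem~\ref{thm:main}. Consider the torsion-free group $(F\times F)\rtimes\Z$, in which a generator of $\Z$ exchanges the factors. Here $F\times F$ is negligible and has cyclic quotient, so the positive theory is non-trivial. The subgroup $F\times F\times 2\Z$ gives (i), and (ii)--(iv) are inherited from the quotient $W$.

\begin{corollary}
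\label{cor:branch}
Every branch group has non-trivial positive theory.
\end{corollary}
\begin{proof}
A branch group acts transitively on the first level of its rooted tree, and this level has at least two vertices. The rigid stabilisers of these vertices commute pairwise and are conjugate, so they are displaced. Their product is a normal subgroup of finite index. Apply Lemmas~\ref{lem:displaced} and \ref{lem:quotient}.
\end{proof}

\subsection{Virtual products in which every factor is moved}

Call an acylindrically hyperbolic group $A$ \emph{reduced} if $K(A)=1$.

\begin{lemma}
\label{lem:prime}
Let $M_1,\ldots,M_r$ be non-trivial normal subgroups of a reduced group. Then no $M_i$ is virtually solvable, and the iterated commutator subgroup $[M_1,\ldots,M_r]$ is non-trivial.
\end{lemma}
\begin{proof}
Each $M_i$ is infinite, so the first claim follows from (R3). For the second it suffices, by induction, to treat $r=2$. If $[M_1,M_2]=1$, then $M_1\cap M_2$ is abelian and normal, hence trivial. The normal subgroup $M_1M_2$ is then a direct product of two infinite groups, contrary to (R3).
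\end{proof}

A \emph{factor system} for $G$ consists of a normal subgroup $H$ of finite index, together with normal subgroups $P_1,\ldots,P_n$ of $H$ ($n\geq 0$), such that
\begin{itemize}
\item each $H/P_i$ is reduced;
\item $P_iP_j$ has finite index in $H$ whenever $i\neq j$; and
\item $L:=P_1\cap\cdots\cap P_n$ is virtually solvable (where $L=H$ if $n=0$).
\end{itemize}

\begin{lemma}
\label{lem:factors}
A group $G$ as in Theorem~\ref{thm:product} has a factor system in which each $H/P_i$ is relatively hyperbolic.
\end{lemma}
\begin{proof}
In Case (a), let $H$ be the normal core in $G$ of the given product. Its projection $B_i$ to $A_i$ has finite index. Let $P_i$ be the kernel of $H\to B_i/K(B_i)$. By (R2), $H/P_i$ is relatively hyperbolic, and it is reduced by maximality of $K(B_i)$. The group $L$ lies in $K(B_1)\times\cdots\times K(B_n)\times S$, so it is virtually solvable. For $i\neq j$, the group $P_iP_j$ contains $H\cap S$ and every $H\cap A_l$, so it has finite index.

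In Case (b), let $H$ be a residually free normal subgroup of finite index; it is finitely presented. By \cite[Theorem D]{BHMS}, $H$ is a subdirect product of limit groups $\Gamma_0,\ldots,\Gamma_n$, where $\Gamma_0$ is abelian, the others are non-abelian, and the image of $H$ in $\Gamma_i\times\Gamma_j$ has finite index for $1\leq i<j\leq n$. Let $P_i$ be the kernel of $H\to\Gamma_i$, for $i\geq 1$. Non-abelian limit groups are torsion-free and relatively hyperbolic \cite{Alibegovic,Dahmani}, and $L$ embeds in $\Gamma_0$. Finally, the image of $H$ in $\Gamma_i\times\Gamma_j$ contains a product $U_i\times U_j$ of subgroups of finite index, and the preimage of this product lies in $P_iP_j$.
\end{proof}

\begin{lemma}
\label{lem:permute}
In a factor system, $L$ is normal in $G$, and $G$ permutes $P_1,\ldots,P_n$ by conjugation.
\end{lemma}
\begin{proof}
Let $g\in G$. The subgroup $L^g$ is virtually solvable and normal in $H$. By Lemma~\ref{lem:prime} its image in each $H/P_i$ is trivial, so $L^g\leq L$. As $g$ was arbitrary, $L$ is normal in $G$.

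Fix $i$. The subgroups $P_1^g,\ldots,P_n^g$ are normal in $H$, and
\[ [P_1^g,\ldots,P_n^g]\ \leq\ P_1^g\cap\cdots\cap P_n^g\ =\ L\ \leq\ P_i. \]
By Lemma~\ref{lem:prime}, applied in $H/P_i$, we have $P_j^g\leq P_i$ for some $j$. The same argument, for $j$ and $g^{-1}$, gives a $k$ with $P_k\leq P_j^g$. Then $P_kP_i=P_i$ has infinite index in $H$, so $k=i$ and $P_j^g=P_i$.
\end{proof}

The commutator calculation that ends the next proof is a standard one for subdirect products (compare \cite{BHMS}).

\begin{proposition}
\label{prop:subdirect}
If $G$ has a factor system in which no $P_i$ is normal in $G$, then $G$ has non-trivial positive theory.
\end{proposition}
\begin{proof}
If $n=0$, then $G$ is virtually solvable. The case $n=1$ is excluded by Lemma~\ref{lem:permute}, so let $n\geq 2$. By Lemmas~\ref{lem:quotient} and \ref{lem:law}, we may pass to $G/L$ and assume that $L=1$.

Put $N_i:=\bigcap_{j\neq i}P_j$. These subgroups are normal in $H$ and any two intersect trivially, so they commute pairwise. The group $G$ permutes them as it permutes the $P_i$. Thus $N:=N_1\cdots N_n$ is normal in $G$, and each $N_i$ is conjugate to some $N_j$ with $j\neq i$. By Lemma~\ref{lem:displaced}, $N$ is negligible. By Lemma~\ref{lem:quotient}, it now suffices to show that $G/N$ is virtually nilpotent.

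Let $\pi_i:H\to H/P_i$ be the quotient map, and let $D:=\bigcap_{i\neq j}P_iP_j$, which has finite index in $G$. For $j\neq i$ we have $\pi_i(D)\leq\pi_i(P_j)$. The iterated commutator of the $n-1$ subgroups $P_j$ with $j\neq i$ lies in $N_i$. Hence the term $\gamma_{n-1}(D)$ of the lower central series satisfies $\pi_i(\gamma_{n-1}(D))\leq\pi_i(N_i)$. Given $h\in\gamma_{n-1}(D)$, choose $h_i\in N_i$ with $\pi_i(h_i)=\pi_i(h)$. Since $\pi_i(h_j)=1$ for $j\neq i$, the elements $h$ and $h_1\cdots h_n$ have the same image under every $\pi_i$, and so are equal. Thus $\gamma_{n-1}(D)\leq N$.
\end{proof}

\subsection{Permutational wreath products}

We first need to handle direct sums. The elimination of disjunctions in the following proof is a standard device for free groups.

\begin{lemma}
\label{lem:sum}
If $A$ has non-trivial positive theory, then so has $A^{(X)}$, for every set $X$.
\end{lemma}
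\begin{proof}
By (R4), $A$ satisfies a non-trivial sentence $\forall\bar x\,\exists\bar y\,\chi$, where $\chi$ is a conjunction of disjunctions of equations. Add two universal variables $p,q$ at the front. Replace a clause $u=1\vee v=1\vee\delta$, in which $\delta$ may be empty, by the three shorter clauses
\[ [u,v]=1\vee\delta,\qquad [u,v^p]=1\vee\delta,\qquad [u,v^q]=1\vee\delta. \]
In every group the old clause implies the new ones. In $F$, with $p=a$ and $q=b$, the new clauses together imply the old one, by (\ref{eq:free}). Repeating this, we reach a $\forall\exists$-sentence that is true in $A$ and false in $F$, and whose quantifier-free part is a conjunction of equations. In $A^{(X)}$, solve these equations in each coordinate separately, taking $\bar y$ to be trivial wherever all the universal variables are trivial.
\end{proof}

\begin{proposition}
\label{prop:wreath}
Let $B$ have non-trivial positive theory. If $A$ has non-trivial positive theory, or the action on $X$ is mobile, then $A\wr_X B$ has non-trivial positive theory.
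\end{proposition}
\begin{proof}
The first case follows from Lemma~\ref{lem:sum} and (R4). In the second, let $n$ witness mobility. By Lemma~\ref{lem:quotient}, it is enough to show that $A^{(X)}$ is negligible.

Take two elements of $A^{(X)}$, and let $S$ be the union of their supports. Choose $b_1,\ldots,b_n\in B$ with no common fixed point in $S$. Partition $S$ into sets $S_1,\ldots,S_n$ so that $b_l$ moves every point of $S_l$. Join two points of $S_l$ if $b_l$ sends one to the other. This graph is loopless and has maximum degree at most two, so it is $3$-colourable. We obtain a partition of $S$ into $3n$ sets $Y$, some perhaps empty, each disjoint from its image under some $b_l$. The subgroups $A^{(Y)}$ are displaced and commute pairwise, and their product contains the two given elements. So Lemma~\ref{lem:displaced} applies with $k:=3n$.
\end{proof}

\section{Trivial cases}
\label{sec:trivial}

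\subsection{Virtual products with an invariant factor}

\begin{proposition}
\label{prop:fixed}
In the factor system of Lemma~\ref{lem:factors}, if $P_i$ is normal in $G$, then $G/P_i$ is relatively hyperbolic. Any group with a relatively hyperbolic quotient has trivial positive theory.
\end{proposition}
\begin{proof}
The relatively hyperbolic group $H/P_i$ has finite index in $G/P_i$, so the first claim follows from (R2). The second follows from (R1).
\end{proof}

\subsection{Actions that are not mobile}

If $B$ fixes a point of $X$, then $A$ is a quotient of $A\wr_X B$. An action of an infinitely generated group can fail to be mobile without having a fixed point, so we argue instead with the evaluation game. For a prenex sentence, the players Universal and Existential choose values for their respective variables in the order of the prefix. The sentence is false iff Universal has a strategy that always makes the quantifier-free part false.

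\begin{proposition}
\label{prop:game}
If $A$ has trivial positive theory and the action of $B$ on $X$ is not mobile, then $G:=A\wr_X B$ has trivial positive theory.
\end{proposition}
\begin{proof}
Let $\phi$ be a non-trivial positive sentence in prenex form, with at most $n$ existential variables, where $n\geq 1$. Since $\phi$ is false in $A$, Universal has a winning strategy $\tau$ there. Choose a finite $S\subseteq X$ in which any $n$ elements of $B$ have a common fixed point. For $s\in S$, let $G_s:=A^{(X)}\rtimes\mathrm{Stab}_B(s)$. Evaluation of the $A^{(X)}$-component at $s$ is a homomorphism $\pi_s:G_s\to A$.

During a play on $G$, call $s\in S$ \emph{alive} if all the elements chosen so far lie in $G_s$. On each of his turns, Universal chooses the following $f\in A^{(X)}$. If $s$ is alive, $f(s)$ is the reply of $\tau$ to the image under $\pi_s$ of the play so far. At all other points $f$ is trivial.

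At the end, the $B$-components of Existential's moves have a common fixed point $s\in S$, and this $s$ was alive throughout. The image of the play under $\pi_s$ therefore follows $\tau$, and falsifies the quantifier-free part of $\phi$ in $A$. Homomorphisms preserve positive quantifier-free formulas, so the play itself falsifies it in $G$.
\end{proof}

\subsection{A fibre product}

The pair of groups below is obtained from the construction of Platonov and Tavgen \cite{PT}, in the finitely presented form due to Bridson and Grunewald \cite{BG}, by adjoining the involution that exchanges the coordinates. Related failures of profinite invariance, for quasimorphisms and stable commutator length, appear in \cite{FFP}.

\begin{proposition}
\label{prop:pair}
There are a residually finite hyperbolic group $\Gamma$ and a finitely presented subgroup $G_1$ of $G_2:=\Gamma\wr C_2$, with trivial positive theory, such that $\widehat{G_1}\to\widehat{G_2}$ is an isomorphism.
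\end{proposition}
\begin{proof}
Let $Q$ be Higman's four-generator group. It has no non-trivial finite quotient \cite{Higman}, it is acyclic with a finite aspherical presentation \cite{DV}, and it is acylindrically hyperbolic \cite[Corollary 4.26]{MO}. By \cite{Wise}, there is a surjection $\pi:\Gamma\to Q$, with finitely generated kernel, from a residually finite hyperbolic group $\Gamma$. Let
\[ P:=\{(g,h)\in\Gamma\times\Gamma:\pi(g)=\pi(h)\}. \]
Since $\ker\pi$ is finitely generated, $\Gamma$ is finitely presented and $Q$ is of type $F_3$, the group $P$ is finitely presented \cite{BBMS}. Since $Q$ is finitely presented, has no non-trivial finite quotient and has $H_2(Q;\Z)=0$, the inclusion $P\leq\Gamma\times\Gamma$ induces an isomorphism of profinite completions \cite[Theorem 5.1]{BG}.

The involution $\sigma$ normalises $P$; put $G_1:=P\rtimes\langle\sigma\rangle$. A subgroup of finite index inherits its full profinite topology. Hence $\widehat{G_1}$ and $\widehat{G_2}$ are extensions of $\widehat P$ and $\widehat{\Gamma\times\Gamma}$, respectively, with quotient $C_2$. The map between them is an isomorphism on these kernels and quotients, and so is an isomorphism. Finally, $(g,h)\sigma^e\mapsto\pi(g)$ is a surjective homomorphism $G_1\to Q$, so $G_1$ has trivial positive theory by (R1).
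\end{proof}

\section{Verbal width and quasimorphisms}
\label{sec:width}

\subsection{The group $F\wr C_2$}

We use counting functions of the kind introduced by Rhemtulla \cite{Rhemtulla} and Brooks \cite{Brooks}, summed over the two coordinates. For $g\in F$ and $i\geq 1$, let $h_i(g)$ be the number of occurrences of $ba^ib$ in the reduced word $g$, minus the number of occurrences of $b^{-1}a^{-i}b^{-1}$. Let $h(g):=(h_i(g))_{i\geq 1}$. This is an element of the group $V$ of finitely supported integer sequences, which we give the $\ell^1$-norm. Define $\eta=(\eta_i)_{i\geq 1}:W\to V$ by
\[ \eta\big((g_1,g_2)\sigma^e\big):=h(g_1)+h(g_2). \]

\begin{lemma}
\label{lem:defect}
For $x,y\in W$, we have $\eta(x^{-1})=-\eta(x)$ and $\|\eta(xy)-\eta(x)-\eta(y)\|\leq 6$.
\end{lemma}
\begin{proof}
Clearly $h(g^{-1})=-h(g)$. Suppose that $pq$ is reduced as written. A counted occurrence that crosses the boundary between $p$ and $q$ contains a letter $a^{\pm1}$ next to that boundary, and is determined by the maximal block of such letters there. So there is at most one such occurrence, and $\|h(pq)-h(p)-h(q)\|\leq 1$. For arbitrary $g,g'\in F$, write $g=pc$, $g'=c^{-1}q$ and $gg'=pq$, with all three products reduced. It follows that $\|h(gg')-h(g)-h(g')\|\leq 3$.

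Each coordinate of $xy$ is the product of a coordinate of $x$ and a coordinate of $y$, and each of these is used once. The coordinates of $x^{-1}$ are the inverses of those of $x$, in some order. Both claims follow.
\end{proof}

\begin{proposition}
\label{prop:width}
Every word $w$ that is not silly has infinite width in $W$.
\end{proposition}
\begin{proof}
Let $w$ have length $\ell$, and let $d\neq 1$ be the greatest common divisor of its exponent sums ($d=0$ if they all vanish). Suppose that $x$ is a product of $m$ values of $w$ or their inverses. Written out, $x$ is a product of $m\ell$ elements whose images under $\eta$ have sum in $dV$. By Lemma~\ref{lem:defect}, at most $6m\ell$ entries of $\eta(x)$ lie outside $d\Z$. It therefore suffices to find, for each $n$, an element $g\in w(F)$ such that $n$ entries of $h(g)$ equal $1$. For then $(g,1)\in w(W)$ requires at least $n/(6\ell)$ factors.

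The subgroup $w(F)$ is non-trivial and normal, so it contains an element $s$ that is not a power of $b$. Write $s=b^ps_0b^q$, where $s_0$ begins and ends with $a^{\pm1}$. For $k>|p|+|q|$, the element
\[ r:=(b^ksb^{-k})(b^{-k}sb^k)=b^{k+p}\,s_0\,b^{p+q-2k}\,s_0\,b^{k+q} \]
lies in $w(F)$, and its reduced word begins and ends with $b$. Let $\lambda$ be the length of $r$, let $\mu:=\sum_{j=1}^n(\lambda+j)$, and put
\[ g:=r\,a^{\lambda+1}\,r\,a^{\lambda+2}\cdots r\,a^{\lambda+n}\,r\,a^{-\mu}. \]
This lies in the normal closure of $r$, hence in $w(F)$, and it is reduced as written. For $1\leq j\leq n$, the word $ba^{\lambda+j}b$ occurs in $g$ exactly once and its inverse does not occur. So $h_{\lambda+j}(g)=1$.
\end{proof}

\begin{proposition}
\label{prop:qm}
The space of homogeneous quasimorphisms of $W$ and the space $H^2_b(W;\mathbb{R})$ are infinite-dimensional.
\end{proposition}
\begin{proof}
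Each $\eta_i$ is a quasimorphism, by Lemma~\ref{lem:defect}. The word $(ba^j)^m$ contains $ba^jb$ exactly $m-1$ times, and contains no other counted word. So $\bar\eta_i$ takes the value $1$ on $(ba^j,1)$ if $i=j$, and $0$ otherwise. The $\bar\eta_i$ are thus linearly independent. Since $W$ is finitely generated, its homomorphisms to $\mathbb{R}$ form a finite-dimensional space, and the claim about $H^2_b$ follows.
\end{proof}

\subsection{An example that survives passing to finite index}

The quasimorphisms of $W$ come from a subgroup of finite index with trivial positive theory. Our last example shows that such a subgroup need not exist. Fournier-Facio \cite{FFQ} used an infinite power of the lifted Thompson group $\widetilde T$ for one of his examples. We make this finitely generated by a diagonal construction in the manner of B.~H.~Neumann \cite{Neumann}.

\begin{proposition}
\label{prop:hereditary}
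There is a finitely generated group $G$, with an infinite-dimensional space of homogeneous quasimorphisms, all of whose subgroups of finite index have non-trivial positive theory.
\end{proposition}
\begin{proof}
Thompson's group $T$ is finitely presented, infinite, simple and uniformly perfect. Its lift $A:=\widetilde T$ is a perfect central extension of $T$ by $\Z$, and carries a non-zero homogeneous quasimorphism $\mathrm{rot}$ (see \cite[Section 5]{FFQ} and the references there). So $A$ is finitely generated. Any finite quotient of $A$ is generated by the image of the centre, and is therefore trivial. Uniform perfection is expressed by a non-trivial positive sentence, so $A$ has non-trivial positive theory by Lemmas~\ref{lem:quotient} and \ref{lem:law}.

We work in $\prod_{n\geq 1}(A\wr C_{2n})$. The base group $B_n$ of the $n$th factor is called \emph{block $n$}, and its positions are the integers modulo $2n$. Let $t$ rotate every block by one position. For $\alpha\in A$, let $f(\alpha)$ have entry $\alpha$ at position $0$ of every block, and let $g(\alpha)$ have entry $\alpha$ at position $n$ of block $n$, for every $n$. All other entries are trivial. Let $G:=\langle t,f(A),g(A)\rangle$, and let $M$ be the normal subgroup generated by the conjugates of $f(A)$ and $g(A)$ under powers of $t$. Then $G$ is finitely generated and $G/M$ is cyclic.

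We show by induction on $k$ that $B_k\leq M$. Conjugate $g(\beta)$ by a power of $t$ so that its entry in block $n$ is at position $n-k$. The commutator of $f(\alpha)$ with this conjugate is trivial in all blocks $n>k$. In block $k$ it has the single entry $[\alpha,\beta]$, at position $0$. By the inductive hypothesis we may cancel its entries in the earlier blocks. As $A$ is perfect, $M$ contains the copy of $A$ at position $0$ of block $k$, and hence all of $B_k$.

So $M$ contains $N:=\bigoplus_n B_n$. Any two distinct conjugates of $f(A)$ or $g(A)$ under powers of $t$ occupy different positions in all but finitely many blocks, and so commute modulo $N$. Thus $N$ is a direct sum of copies of $A$, and $M/N$ is a quotient of such a sum. By Lemma~\ref{lem:sum} and (R4), $M$ has non-trivial positive theory. Moreover, $M$ has no proper subgroup of finite index, since neither $N$ nor $M/N$ has one. Every subgroup of finite index in $G$ therefore contains $M$, with cyclic quotient, and has non-trivial positive theory by (R4).

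Finally, let $\rho_n(x)$ be the sum of $\mathrm{rot}$ over the $2n$ entries of $x$ in block $n$. This is a quasimorphism on $G$. Its homogenisation is non-zero on $B_n$ and vanishes on $B_m$ for $m\neq n$. Hence the $\bar\rho_n$ are linearly independent.
\end{proof}

\end{document}
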